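# Radial coefficients of uniformly bounded representations and radial $M_d$ multipliers on free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the radial functions on a free group which are coefficients of uniformly bounded representations on Hilbert space. They are the moment sequences of the measures carried by a lens with vertices $\pm1$. We deduce this from a characterization, for every $d\ge2$, of the radial elements of Pisier's multiplier space $M_d$. The case $d=2$ is a theorem of Haagerup, Steenstrup and Szwarc. We also obtain a von Neumann type inequality for the spherical averages of an arbitrary uniformly bounded representation.

## §0. Introduction

This paper answers the following question: which functions of the word length on a free group are coefficients of uniformly bounded representations? To explain the answer we need some notation.

Let $\mathbb F_N$ be the free group on $N$ generators, $2\le N\le\infty$, with word length $|g|$. We identify a sequence $\varphi\colon\mathbb N\to\mathbb C$ with the radial function $g\mapsto\varphi(|g|)$. For $z$ in the open unit disc $D$ put
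$$\kappa(z)=\frac{|1-z^2|}{1-|z|^2}\ge1,$$
and put $\kappa(\pm1)=1$. For $s\ge1$, the set
$$\Omega_s=\{z\in D\cup\{\pm1\}\mid\kappa(z)\le s\}$$
is a compact lens, bounded by two circular arcs joining $-1$ to $1$.

Uniformly bounded representations with radial coefficients were constructed by Mantero and Zappa [MZ] and by Pytlik and Szwarc [PS]. In [PS], $z^{|g|}$ is realized as a coefficient of a representation with bound $O(\kappa(z))$. Hence every sequence
$$\varphi(n)=\int z^n\,d\mu(z),\tag{0.1}$$
with $\mu$ a finite measure on some $\Omega_s$, is a coefficient of a uniformly bounded representation. We prove that there are no others (Theorem 2.2).

Every such coefficient is a Herz–Schur multiplier, and the radial Herz–Schur multipliers are known. Haagerup, Steenstrup and Szwarc [HSS] showed that they are the bounded sequences for which the matrix $(\varphi(i+j)-\varphi(i+j+2))$ is of trace class. Equivalently, (0.1) holds with $\int\kappa\,d|\mu|<\infty$.

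However, Haagerup showed that a Herz–Schur multiplier need not be a coefficient of a uniformly bounded representation. Pisier [P2] proved that a strictly decreasing sequence of spaces $M_2\supset M_3\supset\cdots$ lies between the two classes. These spaces underlie the approximation properties studied in [V2, V3]. For $d\ge3$, the only conditions on radial functions that we know of in the literature are the sufficient ones coming from [MZ, PS] and the necessary one coming from $d=2$.

Our main result, Theorem 2.1, closes this gap. It says that $\varphi\in M_d$ iff (0.1) holds with
$$\int\kappa^{d-1}\,d|\mu|<\infty .$$
The constants grow only exponentially in $d$, which allows us to pass to uniformly bounded representations. In §3 we turn the condition into a trace class criterion and give examples.

Several ingredients are borrowed. Averaging over an amenable subgroup comes from Cowling and Haagerup [CH]. The decomposition along a ray of the tree is the one behind [HSS]. Estimating the inner factors of a multilinear factorization uniformly under an integral sign, and the two outer ones in $L_2$, is the method used by Pisier for $M_3(\mathbb N)$ in [P1, Lemma 2.3]. The new point is Lemma 2.6: applied to a reflection of the tree, each inner variable yields a resolvent estimate.

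## §1. Notation and background

Let $\Gamma$ be a discrete group and $d\ge2$. A function $\Phi\colon\Gamma\to\mathbb C$ is in $M_d(\Gamma)$ if there are Hilbert spaces $H_j$, with $H_0=H_d=\mathbb C$, and bounded maps $\xi_j\colon\Gamma\to B(H_j,H_{j-1})$ such that
$$\Phi(g_1\cdots g_d)=\xi_1(g_1)\cdots\xi_d(g_d)\qquad(g_j\in\Gamma).\tag{1.1}$$
Its norm is the infimum of $\prod_j\sup_g\|\xi_j(g)\|$. The space $M_2$ is the space of Herz–Schur multipliers.

For $c\ge1$, $B_c(\Gamma)$ consists of the functions $\langle\pi(\cdot)\xi,\eta\rangle$, where $\pi$ is a representation on a Hilbert space with $|\pi|=\sup_g\|\pi(g)\|\le c$. Its norm is $\inf\|\xi\|\|\eta\|$. Clearly
$$\|\Phi\|_\infty\le\|\Phi\|_{M_d}\le c^d\|\Phi\|_{B_c},\tag{1.2}$$
and restriction to a subgroup does not increase these norms.

We write $\Delta\varphi(n)=\varphi(n)-\varphi(n+2)$ and
$$\|\varphi\|_{[d]}=\inf\int\kappa^{d-1}\,d|\mu|,$$
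the infimum running over the complex measures on $D\cup\{\pm1\}$ satisfying (0.1).

Let $dA$ be normalized area measure on $D$. If $F(t)=\sum_n\binom{n+m+1}{n}a_nt^n$ is analytic in $D$ and $(1-|t|^2)^mF$ is integrable, then integration in polar coordinates gives
$$a_n=(m+1)\int_D\bar t^{\,n}(1-|t|^2)^mF(t)\,dA(t).\tag{1.3}$$

Let $T$ be the Cayley tree of $\mathbb F_N$ and let $V$ be the space of finitely supported functions on its vertices. The representations in the next lemma are those of [PS]. We recall their construction because we also need the estimate for the vectors $\pi_z(g)\delta_e$.

**Lemma 1.1.** *For $z\in D\cup\{\pm1\}$ there is a representation $\pi_z$ of $\mathbb F_N$ on $\ell_2(\mathbb F_N)$, depending measurably on $z$, such that $\langle\pi_z(g)\delta_e,\delta_e\rangle=z^{|g|}$ and*
$$\|\pi_z(g)\|\le5\kappa(z),\qquad\|\pi_z(g)\delta_e\|^2\le\kappa(z),\qquad\|\pi_z(g)^*\delta_e\|^2\le\kappa(z).$$

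**Proof.** For $z=\pm1$ take $z^{|g|}I$. For $z\in D$ let $\zeta$ be the principal square root of $1-z^2$, and write $\kappa=\kappa(z)$. For a vertex $o$ define an invertible map $J_o$ on $V$ by
$$J_o\delta_o=\delta_o,\qquad J_o\delta_x=\zeta\delta_x+zJ_o\delta_{x'}\quad(x\ne o),$$
where $x'$ is the neighbour of $x$ in the direction of $o$. Summing geometric series gives
$$\|J_o\delta_x\|^2\le\kappa,\qquad\sum_v(J_o\delta_x)(v)\,(J_o\delta_y)(v)=z^{\operatorname{dist}(x,y)}.$$
With $\lambda$ the left regular representation, put $\pi_z(g)=J_e\lambda(g)J_e^{-1}=J_eJ_g^{-1}\lambda(g)$. Then $\pi_z(g)\delta_e=J_e\delta_g$. By the last identity, the transpose of $\pi_z(g)$ is $\pi_z(g^{-1})$. It remains to estimate $J_eJ_g^{-1}$.

Let $e=x_0,\dots,x_n=g$ be the geodesic and let $u_k=J_e\delta_{x_k}$. The map $J_eJ_g^{-1}$ fixes $\delta_x$ when $x$ is off the geodesic. It sends $\delta_{x_n}$ to $u_n$, and for $k<n$ it sends $\delta_{x_k}$ to
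$$\zeta u_k-z\delta_{x_{k+1}}=\zeta z^k\delta_{x_0}+(1-z^2)\sum_{l=1}^kz^{k-l}\delta_{x_l}-z\delta_{x_{k+1}}.$$
So on the geodesic it is the sum of four terms: a column and a row, each of norm $\le\sqrt\kappa$; a triangular Toeplitz matrix of norm $\le|1-z^2|/(1-|z|)\le2\kappa$; and a shift of norm $\le1$. The total is at most $5\kappa$. ∎

Assume now $N<\infty$ and put $q=2N-1\ge3$. We use a few standard facts about $G=\operatorname{Aut}(T)$ (see [FN]). This locally compact group is unimodular. The stabilizer $K$ of $e$ is compact and acts transitively on spheres. Every element of $G$ is uniquely a product $\gamma k$ with $\gamma\in\mathbb F_N$ and $k\in K$.

Fix a geodesic line $(v_a)_{a\in\mathbb Z}$ with $v_0=e$. The stabilizer $P$ of its end at $+\infty$ is amenable, and contains a translation $v_a\mapsto v_{a+1}$. The pointwise stabilizers $K_a$ of the rays $(v_b)_{b\ge a}$ form an increasing sequence of compact subgroups of $P$. We also fix $\rho\in G$ with $\rho v_a=v_{-a}$ for all $a$.

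Let $B$ be $1/q$ times the adjacency operator on $V$. It commutes with $G$ and with every kernel depending only on the distance. Define polynomials in an indeterminate, also denoted $B$, by
$$U_0=1,\qquad U_1=B,\qquad U_{n+1}=BU_n-q^{-1}U_{n-1}.$$
These are rescaled Chebyshev polynomials, so
$$U_mU_n=\sum_{l=0}^{\min(m,n)}q^{-l}U_{m+n-2l}.\tag{1.4}$$
Hence multiplication extends continuously to the completion $\mathcal A$ of the polynomials for the norm $\|\sum c_nU_n\|=\sum|c_n|$. For $|t|<1$ the element
$$p_t=1-tB+t^2/q$$
is invertible in $\mathcal A$. Its inverse $R_t$ satisfies
$$R_t=\sum_{n\ge0}t^nU_n,\qquad(1-t^2/q)R_t^2=\frac{d}{dt}(tR_t)=\sum_{n\ge0}(n+1)t^nU_n.\tag{1.5}$$

## §2. Main results

**Theorem 2.1.** *Let $2\le N\le\infty$ and $d\ge2$. A radial function $\varphi$ is in $M_d(\mathbb F_N)$ iff $\|\varphi\|_{[d]}<\infty$. Moreover*
$$5^{2-d}\|\varphi\|_{M_d}\le\|\varphi\|_{[d]}\le21^d\|\varphi\|_{M_d}.$$

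**Theorem 2.2.** *Let $2\le N\le\infty$.*

(i) *If (0.1) holds with $\mu$ a finite measure on $\Omega_s$, then $\|\varphi\|_{B_{5s}}\le\|\mu\|$.*

(ii) *If $\varphi\in B_c(\mathbb F_N)$ is radial, then (0.1) holds with a measure $\mu$ on $\Omega_{48c}$ such that $\|\mu\|\le3000c^2\|\varphi\|_{B_c}$.*

(iii) *If $N<\infty$ and $\Phi\in B_c(\mathbb F_N)$ is arbitrary, the same holds for the sequence of its averages over spheres, with $\|\mu\|\le3000c^2\|\Phi\|_{B_c}$.*

**Corollary 2.3.** *Let $N<\infty$, and let $\sigma_n$ be the uniform probability on $\{|g|=n\}$. For every representation $\pi$ with $|\pi|\le c$ and every polynomial $\sum a_nz^n$,*
$$\Big\|\sum a_n\pi(\sigma_n)\Big\|\le3000c^2\sup_{z\in\Omega_{48c}}\Big|\sum a_nz^n\Big|.$$
*In particular $\|\pi(\sigma_n)-\pi(\sigma_{n+2})\|=O(c^3/n)$.*

**Proof.** Apply (iii) to $\langle\pi(\cdot)\xi,\eta\rangle$. For the last assertion, note that on $\Omega_s$ we have $|z^n(1-z^2)|\le s|z|^n(1-|z|^2)\le2s/(n+1)$. ∎

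**Remark.** By Lemma 1.1, for $c\ge5$ no such inequality can hold with a lens smaller than $\Omega_{c/5}$.

In the next four lemmas we assume $N<\infty$. We fix $\Phi\in M_d(\mathbb F_N)$, not necessarily radial, and $C>\|\Phi\|_{M_d}$. We let $\varphi(n)$ be the average of $\Phi$ over $\{|g|=n\}$, and set
$$\beta(f,f')=\sum_{x,y}f(x)f'(y)\varphi(\operatorname{dist}(x,y))\qquad(f,f'\in V).$$
This bilinear form is $G$-invariant, and $B$ is symmetric for it.

**Lemma 2.4.** *There are $P$-invariant Hilbertian seminorms $\|\cdot\|_1,\dots,\|\cdot\|_{d-1}$ on $V$ such that*
$$\|\delta_e\|_{d-1}\le1,\qquad|\beta(\delta_e,f)|\le C\|f\|_1,\qquad\|gf\|_{j-1}\le\|f\|_j\quad(g\in G,\ 2\le j\le d-1).$$

**Proof.** Choose (1.1) with $\|\xi_1(\cdot)\|\le C$ and $\|\xi_j(\cdot)\|\le1$ for $j\ge2$. For $1\le j\le d-1$, let $E_j\subset H_j$ be the closed span of the vectors $(\xi_1(g_1)\cdots\xi_j(g_j))^*1$. Let $u_j(x)$ be the orthogonal projection of $\xi_{j+1}(x)\xi_{j+2}(e)\cdots\xi_d(e)1$ onto $E_j$. It has norm $\le1$, and it is the only vector of $E_j$ such that
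$$\xi_1(g_1)\cdots\xi_j(g_j)u_j(x)=\Phi(g_1\cdots g_jx)\quad\text{for all }g_1,\dots,g_j.$$
By uniqueness, for $j\ge2$ the vector $u_{j-1}(\gamma x)$ is the projection of $\xi_j(\gamma)u_j(x)$ onto $E_{j-1}$. Put
$$|f|_j=\Big\|\sum f(x)u_j(x)\Big\|,\qquad|f|_0=C^{-1}\Big|\sum f(x)\Phi(x)\Big|.$$
Then $|\gamma f|_{j-1}\le|f|_j$ for $\gamma\in\mathbb F_N$ and $1\le j\le d-1$.

Next put $[f]_j^2=\int_K|kf|_j^2\,dk$. Given $g\in G$, write $kg=\gamma k'$. The map $k\mapsto k'$ is right translation by $g$ on $\mathbb F_N\backslash G\simeq K$, so it preserves $dk$ by unimodularity. Hence $[gf]_{j-1}\le[f]_j$. Also $[\delta_x]_j\le1$ for $j\ge1$, and $|\beta(\delta_e,f)|\le C[f]_0$ because $K$ is transitive on spheres.

Finally, for $j\ge1$ let $\|f\|_j^2$ be the value of a right invariant mean on the bounded continuous function $p\mapsto[pf]_j^2$ on $P$. This defines a $P$-invariant Hilbertian seminorm. The required inequalities follow from
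$$[f]_0\le[p'f]_1,\qquad[pgf]_{j-1}\le[p'f]_j\qquad(p,p'\in P).\qquad∎$$

Let $m_{a,n}$ be the uniform probability on the $q^n$ vertices at distance $n$ from $v_a$ whose ray to $+\infty$ passes through $v_a$. Thus $m_{a,0}=\delta_{v_a}$. Put
$$\varepsilon_a=\delta_{v_a}-m_{a+1,1}=\delta_{v_a}-B\delta_{v_{a+1}}+q^{-1}\delta_{v_{a+2}}.\tag{2.1}$$
We have $Bm_{a,n}=m_{a,n+1}+q^{-1}m_{a,n-1}$ for $n\ge1$, and $Bm_{a,0}=m_{a,1}+q^{-1}m_{a+1,0}$. By induction,
$$U_n\varepsilon_a=m_{a,n}-m_{a+1,n+1}.\tag{2.2}$$
For a polynomial $Q$ in $B$ put $\nu_j(Q)=\|Q\varepsilon_0\|_j$. Then $\nu_1\le\dots\le\nu_{d-1}$. Let $L$ be the bounded linear form on $\mathcal A$ defined by $L(U_n)=\Delta\varphi(n)$.

**Lemma 2.5.** *For every finite family of polynomials $(Q_a)$ and every $j$,*
$$\Big\|\sum_{a\in\mathbb Z}Q_a\varepsilon_a\Big\|_j^2=\sum_a\nu_j(Q_a)^2.\tag{2.3}$$
*Moreover*
$$\sum_{n\ge0}\nu_{d-1}(U_n)^2\le1,\qquad\Big|\sum_{n\ge0}L(U_nQ_n)\Big|\le\frac32C\Big(\sum_{n\ge0}\nu_1(Q_n)^2\Big)^{1/2}.\tag{2.4}$$

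**Proof.** The average of $Q\varepsilon_a$ over $K_{a+1}$ is zero. So, for any $P$-invariant bilinear or sesquilinear form, $Q\varepsilon_a$ is orthogonal to every $K_{a+1}$-invariant vector. This includes $Q'\varepsilon_b$ and $m_{b,n}$ for $b>a$. Together with translation invariance, this gives (2.3).

By (2.2), for every $M\ge1$ we have the orthogonal decomposition
$$\delta_e=\sum_{n<M}U_n\varepsilon_n+m_{M,M}.$$
The first inequality in (2.4) follows. The same decomposition gives, for $n\ge0$,
$$\beta(\delta_e,Q\varepsilon_n)=\beta(U_n\varepsilon_n,Q\varepsilon_n)=\beta(\varepsilon_0,U_nQ\varepsilon_0)=\beta(\delta_e,U_nQ\varepsilon_0).$$
The measure $m_{1,l+1}$ has mass $1/q$ at distance $l$ from $e$, and the rest at distance $l+2$. So (2.2) gives $\beta(\delta_e,U_l\varepsilon_0)=(1-1/q)\Delta\varphi(l)$. Hence
$$\beta(\delta_e,Q\varepsilon_n)=(1-1/q)L(U_nQ).$$
Now apply Lemma 2.4 and (2.3) to $f=\sum_{n\ge0}Q_n\varepsilon_n$, using $q\ge3$. ∎

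By (2.4), each $\nu_j$ is dominated by the norm of $\mathcal A$, so it extends to $\mathcal A$.

**Lemma 2.6.** *For $2\le j\le d-1$, $|t|<1$ and $Q\in\mathcal A$,*
$$|1-t^2|\,\nu_{j-1}(R_tQ)\le3\,\nu_j(Q).$$

**Proof.** By continuity we may assume that $Q$ is a polynomial. For a Laurent polynomial $F(t)=\sum t^aF_a$ whose coefficients are polynomials in $B$, write $\langle F\rangle=\sum F_a\delta_{v_a}\in V$. By (2.1), (2.3) and Parseval's identity,
$$\|\langle p_tF\rangle\|_j^2=\int_{|t|=1}\nu_j(F(t))^2,$$
the integral being taken for normalized arc length. Also $\rho\langle F(t)\rangle=\langle F(1/t)\rangle$.

Let $h$ be a scalar Laurent polynomial. Apply the inequality $\|\rho f\|_{j-1}\le\|f\|_j$ to $f=\langle p_t\,p_{1/t}\,h(1/t)\,Q\rangle$. After the change of variable $t\mapsto\bar t$ on the right-hand side, we obtain
$$\int|h(t)|^2\nu_{j-1}(p_{\bar t}Q)^2\le\int|h(t)|^2\nu_j(p_tQ)^2.$$
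Letting $|h|^2$ run through translates of the Fejér kernels, we find $\nu_{j-1}(p_{\bar t}Q)\le\nu_j(p_tQ)$ for $|t|=1$. On the circle,
$$p_t-t^2p_{\bar t}=(1-1/q)(1-t^2).$$
Since $\nu_{j-1}\le\nu_j$ and $2q/(q-1)\le3$, it follows that for every polynomial $Q$
$$|1-t^2|\,\nu_{j-1}(Q)\le3\,\nu_j(p_tQ)\qquad(|t|=1).\tag{2.5}$$

Let $R_t^{M}=\sum_{n\le M}t^nU_n$ denote the partial sums of $R_t$. Then
$$p_tR_t^{M}=1-t^{M+1}U_{M+1}+q^{-1}t^{M+2}U_M.$$
By (1.4) and (2.4), $\nu_j(U_MQ)\to0$ as $M\to\infty$. So (2.5), applied to $R_t^{M}Q$, gives
$$\sup_{|t|=1}\nu_{j-1}\big((1-t^2)R_t^{M}Q\big)\le3\nu_j(Q)+o(1).$$
By the maximum principle the same bound holds for $|t|<1$. Let $M\to\infty$. ∎

For $m\ge-1$ define
$$D_m(t)=\sum_{n\ge0}\binom{n+m+1}{n}\Delta\varphi(n)\,t^n\qquad(t\in D).$$

**Lemma 2.7.** *We have*
$$\int_D\kappa(t)^{d-2}(1-|t|^2)^{d-1}|D_d(t)|\,dA(t)\le12^d\|\Phi\|_{M_d}.$$

**Proof.** Put $f_m(t)=L(R_t^m)$, where $R_t^m$ now denotes the $m$-th power. We first estimate $f_1,\dots,f_{d+2}$.

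Let $H$ be the Hilbert space associated with $\nu_1$. By (2.4) there are $y_n\in H$ with $L(U_nQ)=\langle Q,y_n\rangle$ and $\sum\|y_n\|^2\le(3C/2)^2$. For vectors $x_n$ in a Hilbert space and scalars with $|c_n|\le n+1$,
$$\int_D\Big\|\sum c_nt^nx_n\Big\|^2(1-|t|^2)\,dA=\sum\frac{|c_n|^2\|x_n\|^2}{(n+1)(n+2)}\le\sum\|x_n\|^2.$$
Let $\alpha\in\{0,1,2\}$, and let $Y_\alpha(t)$ be the norm of the form $Q\mapsto L(R_t^\alpha Q)$ with respect to $\nu_1$. By (1.5), (2.4) and the bound $|1-t^2/q|^{-1}\le3/2$,
$$\int_D\nu_{d-1}(R_t^\alpha)^2(1-|t|^2)\,dA\le\Big(\frac32\Big)^2,\qquad\int_DY_\alpha(t)^2(1-|t|^2)\,dA\le\Big(\frac94C\Big)^2.$$

For $1\le m\le d+2$, write $m=\alpha+l+\alpha'$ with $\alpha,\alpha'\in\{0,1,2\}$ and $0\le l\le d-2$. Apply Lemma 2.6 at $l$ of the $d-2$ steps from $\nu_1$ to $\nu_{d-1}$. At the other steps use $|1-t^2|\nu_{j-1}\le3\nu_j$. This gives
$$|1-t^2|^{d-2}|f_m(t)|\le3^{d-2}\,Y_\alpha(t)\,\nu_{d-1}(R_t^{\alpha'}).$$
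By Cauchy–Schwarz,
$$\int_D|1-t^2|^{d-2}(1-|t|^2)|f_m|\,dA\le\tfrac38\,3^dC.\tag{2.6}$$

We now express $D_d$ in terms of the $f_m$. Fix $t\in D$. For small $x$ we have
$$(1-x)p_{t/(1-x)}=p_t-y(x),\qquad y(x)=x\Big(1-\frac{t^2}{q(1-x)}\Big).$$
Hence
$$\sum_{m\ge-1}D_m(t)x^{m+1}=\frac{L(R_{t/(1-x)})}{1-x}=\sum_{j\ge0}y(x)^jf_{j+1}(t).$$
Since $y(0)=0$ and $|y|\le1$ on $|x|=1/2$, Cauchy's estimate gives
$$|D_d|\le2^{d+1}\sum_{m=1}^{d+2}|f_m|.$$
To conclude, use (2.6), the identity $\kappa^{d-2}(1-|t|^2)^{d-1}=|1-t^2|^{d-2}(1-|t|^2)$, and $(d+2)6^d\le12^d$. ∎

The last lemma converts a density for $\Delta\varphi$ into a measure for $\varphi$.

**Lemma 2.8.** *Let $\varphi$ be bounded and $l\ge1$. Suppose that*
$$\Delta^l\varphi(n)=\int_D\bar t^{\,n}w(t)\,dA(t)\quad(n\ge0),\qquad\int_D\frac{|w|}{|1-t^2|^l}\,dA<\infty.$$
*Let $\mu_0$ be the image of $w(t)(1-\bar t^{\,2})^{-l}dA(t)$ under $t\mapsto\bar t$. Then (0.1) holds with $\mu=\mu_0+c_+\delta_1+c_-\delta_{-1}$, where $|c_+|+|c_-|\le2\|\varphi\|_\infty$.*

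**Proof.** The sequence $\varphi(n)-\int z^n\,d\mu_0$ is bounded and annihilated by $\Delta^l$. So it has the form $c_++c_-(-1)^n$. The bound on $c_\pm$ follows because $\int z^n\,d\mu_0\to0$. ∎

**Proof of Theorem 2.1.** Let $\mu$ satisfy (0.1). By Lemma 1.1,
$$z^{|g_1\cdots g_d|}=5^{d-2}\kappa^{d-1}\Big\langle\frac{\pi_z(g_2)}{5\kappa}\cdots\frac{\pi_z(g_{d-1})}{5\kappa}\,\frac{\pi_z(g_d)\delta_e}{\sqrt\kappa},\ \frac{\pi_z(g_1)^*\delta_e}{\sqrt\kappa}\Big\rangle,$$
and all the operators and vectors inside the bracket have norm $\le1$. The direct integral with respect to $\kappa^{d-1}|\mu|$ is a factorization (1.1) for $\varphi$. This proves the left inequality.

For the right one we may restrict to $\mathbb F_2$, so Lemma 2.7 applies. Put
$$w_m(t)=(m+1)(1-|t|^2)^mD_m(t).$$
Since $\kappa\ge1$, the function $w_d/(1-|t|^2)$ is integrable. By (1.3), $\Delta\varphi(n)=\int\bar t^{\,n}w_d\,dA$. Lemma 2.8 with $l=1$ now gives
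$$\|\varphi\|_{[d]}\le2\|\varphi\|_\infty+\int_D\frac{\kappa^{d-1}|w_d|}{|1-t^2|}\,dA\le\big(2+(d+1)12^d\big)\|\varphi\|_{M_d}\le21^d\|\varphi\|_{M_d}.\qquad∎$$

The measure just obtained depends on $d$ and is spread over the whole disc. To move it into a lens we combine all values of $d$ with a cut-off, in the manner of Dyn'kin's pseudoanalytic extensions [Dy].

**Proof of Theorem 2.2.** For (i), take the direct integral of the $\pi_z$ with respect to $|\mu|$. Assertion (ii) follows from (iii) by restriction to $\mathbb F_2$.

To prove (iii), assume $\|\Phi\|_{B_c}=1$ and put $s=24c$. By (1.2) and Lemma 2.7, for every $m\ge2$,
$$\int_D\kappa^{m-2}(1-|t|^2)^{m-1}|D_m|\,dA\le(s/2)^m.\tag{2.7}$$
Let $W_m(t)=t(1-|t|^2)^{m+1}D_m(t)$, and write $\partial=\partial/\partial t$. From $(m+2)D_{m+1}=(m+2)D_m+tD_m'$ we obtain
$$\partial W_m=w_{m+1}-w_m.$$
By (2.7),
$$\int_{\kappa\ge s}\frac{|W_m|}{(1-|t|^2)^2}\,dA\le s^22^{-m},\qquad\int_{\kappa\ge s}|w_m|\,dA\le(m+1)s^22^{-m},\qquad\int_D\frac{|w_2|}{1-|t|^2}\,dA\le\frac34s^2.\tag{2.8}$$

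Choose a smooth function $\theta$ with $0\le\theta\le1$, $|\theta'|\le2$, $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. Put $\chi=\theta(\kappa/s)$. Since $|\partial\log\kappa|\le2/(1-|t|^2)$, we have
$$|\partial\chi|\le\frac8{1-|t|^2},$$
and $\partial\chi$ vanishes outside $\{s\le\kappa\le2s\}$.

Both $\partial(\chi W_m)$ and $\chi W_m/(1-|t|^2)$ are integrable. So integration by parts, with a radial cut-off tending to $1$, gives
$$\int_D\bar t^{\,n}\,\partial(\chi W_m)\,dA=0.$$
Add these identities for $2\le m<M$ to the identity $\Delta\varphi(n)=\int\bar t^{\,n}w_2\,dA$. The result is
$$\Delta\varphi(n)=\int_D\bar t^{\,n}\Big((1-\chi)w_2+\chi w_M+\partial\chi\sum_{2\le m<M}W_m\Big)\,dA.$$
By (2.8) we may let $M\to\infty$ in $L_1$. Thus $\Delta\varphi(n)=\int\bar t^{\,n}w\,dA$, where
$$w=(1-\chi)w_2+\partial\chi\sum_{m\ge2}W_m.$$
This function vanishes where $\kappa>2s$, and
$$\int_D\frac{|w|}{|1-t^2|}\,dA\le\int_D\frac{|w|}{1-|t|^2}\,dA\le\frac34s^2+8\cdot\frac{s^2}2\le5s^2.$$
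Since $\kappa(\bar t)=\kappa(t)$, Lemma 2.8 gives a measure on $\Omega_{48c}$ of mass at most $5s^2+2c\le3000c^2$. ∎

## §3. Radial multipliers viewed as trace class Hankel matrices

We now give a criterion which involves no choice of measure. Fix $d\ge2$, put $b_i=\binom{i+d-2}{i}$, and define
$$\mathcal H_d(\varphi)=\Big(\sqrt{b_ib_j}\;\Delta^{d-1}\varphi(i+j)\Big)_{i,j\ge0},\qquad\Theta(t)=\sum_{n\ge0}\binom{n+d}{n}\Delta^{d-1}\varphi(n)\,t^n.$$
Integrability of $\Theta$ on $D$ means that $\sum\Delta^{d-1}\varphi(n)t^n$ belongs to the analytic Besov space $B^{d-1}_{1,1}$.

**Theorem 3.1.** *Let $2\le N\le\infty$ and let $\varphi$ be bounded. The following are equivalent:*

(i) $\varphi\in M_d(\mathbb F_N)$;

(ii) *$\mathcal H_d(\varphi)$ is of trace class;*

(iii) $\Theta\in L_1(D,dA)$.

*The quantities $\|\varphi\|_{M_d}$, $\|\varphi\|_\infty+\|\mathcal H_d(\varphi)\|_{S_1}$ and $\|\varphi\|_\infty+\|\Theta\|_{L_1}$ are equivalent, with constants depending only on $d$.*

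**Proof.** For $\varphi(n)=z^n$ with $z\in D$, the matrix $\mathcal H_d(\varphi)$ has rank one, and its trace norm is
$$|1-z^2|^{d-1}\sum b_i|z|^{2i}=\kappa(z)^{d-1}.$$
It vanishes for $z=\pm1$. So $\|\mathcal H_d(\varphi)\|_{S_1}\le\|\varphi\|_{[d]}$ in general, and (i) implies (ii) by Theorem 2.1.

The next implication is the classical argument for trace class Hankel matrices (see [Pe, BW]). Write $(1-t)^{-(d+1)/2}=\sum a_it^i$. Then
$$\sum_{i+j=n}a_ia_j=\binom{n+d}{n},\qquad a_i^2/b_i=O(i+1).$$
For $x\in\ell_2$, the function $\hat x(t)=\sum x_ia_ib_i^{-1/2}t^i$ therefore has $L_2(dA)$ norm $O(\|x\|)$. If $\mathcal H_d(\varphi)_{ij}=\sum_lx^l_iy^l_j$, then $\Theta=\sum_l\hat x^l\hat y^l$. Cauchy–Schwarz gives $\|\Theta\|_{L_1}=O(\|\mathcal H_d(\varphi)\|_{S_1})$.

Finally assume (iii). By (1.3), Lemma 2.8 applies with $l=d-1$ and $w=d(1-|t|^2)^{d-1}\Theta$. It yields $\|\varphi\|_{[d]}\le d\|\Theta\|_{L_1}+2\|\varphi\|_\infty$, and (i) follows from Theorem 2.1. ∎

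**Corollary 3.2.** *Let $d\ge2$.*

(i) *The $M_d$ norm of the indicator of $\{|g|=n\}$ is equivalent to $(n+1)^{d-1}$. The $M_d$ norm of $z^{|g|}$ is equivalent to $\kappa(z)^{d-1}$. The constants depend only on $d$.*

(ii) *For $\alpha>0$, the function $i^{|g|}(1+|g|)^{-\alpha}$ is in $M_d$ iff $\alpha>d-1$.*

(iii) *The function $i^{|g|}e^{-\sqrt{|g|}}$ is in every $M_d$, but is not a coefficient of a uniformly bounded representation.*

**Proof.** (i) For the upper bound on the indicator, use Cauchy's formula on the circle of radius $1-1/(n+2)$, where $\kappa\le2(n+2)$. For the lower bound, note that $\Delta^{d-1}1_{\{n\}}(n)=1$. The trace norm dominates the sum of the moduli along an antidiagonal, so it is at least $\sum_{i+j=n}\sqrt{b_ib_j}$, which is of order $(n+1)^{d-1}$. The case of $z^{|g|}$ was computed in the preceding proof.

(ii) We have
$$i^n(n+1)^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^1(ir)^n\big(\log(1/r)\big)^{\alpha-1}\,dr,$$
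and $\kappa(ir)\le2/(1-r)$. So $\alpha>d-1$ suffices. Conversely, $|\Delta^{d-1}\varphi(n)|\ge(n+1)^{-\alpha}$, so the diagonal of $\mathcal H_d(\varphi)$ is summable only if $\alpha>d-1$.

(iii) The first assertion follows from (i). If (0.1) holds with $\mu$ on some $\Omega_s$, then $\sum\varphi(n)t^n$ extends analytically across $t=-i$. By Pringsheim's theorem this fails for the present $\varphi$. Now apply Theorem 2.2. ∎

Taking $\alpha=d$ in (ii) gives an explicit radial function in $M_d\setminus M_{d+1}$. The strictness of these inclusions is due to Pisier [P2].

**Final remarks.**

(i) Up to sign, $\mathcal H_d(\varphi)$ is the matrix by which Vergara [V1] characterizes the radial Schur multipliers on a product of $d-1$ trees. Thus a bounded sequence is an $M_d$ multiplier on one tree iff it is a radial Schur multiplier on that product.

(ii) Suppose that a locally compact group is the product of a compact subgroup $K$ and an amenable subgroup $S$. By [CH, Proposition 1.6], a bi-$K$-invariant function is in $M_2$ iff its restriction to $S$ is a coefficient of a unitary representation. In the introduction of [V3] it is asked whether this extends to $M_d$. It does not. On $\operatorname{Aut}(T)=KP$, the bi-$K$-invariant function with profile $i^n(n+1)^{-2}$ is in $M_2$, by the kernel factorization in the proof of Lemma 1.1. Its restriction to $\mathbb F_N$ is not in $M_3$.

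(iii) Our numerical constants are certainly not optimal. In contrast with the case $d=2$ in [HSS], we do not have an exact formula for the norm when $d\ge3$.
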